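# The K-theory of cohomogeneity-one actions via leading weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Carlson's theorems on the equivariant K-theory ring of a cohomogeneity-one action. When both isotropy spheres are even-dimensional, a dihedral group permutes the dominant weights of the principal isotropy group, and one triangularity argument replaces the induction on compact Lie groups and all its base cases. For an odd-dimensional sphere, a leading weight shows that the Euler class is a polynomial generator. The criterion for equivariant formality follows because the K-theory is projective over the representation ring.

---

Let a compact Lie group $G$ act smoothly on a closed connected manifold $M$ with one-dimensional orbit space. By Mostert's theorem [Mo], there are two possibilities. If $M/G$ is a circle, then $M$ is a mapping torus, and its equivariant K-theory is quickly described (Remark 1.2). If $M/G$ is an interval, there are closed subgroups $H<K^\pm\le G$, with $K^\pm/H$ spheres, such that $M$ is the double mapping cylinder of
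$$G/K^-\longleftarrow G/H\longrightarrow G/K^+ .$$
From now on $M$ denotes such a cylinder. Its Mayer–Vietoris sequence reads
$$0\to K_G^0(M)\to RK^-\times RK^+\to RH\xrightarrow{\ \delta\ }K^1_G(M)\to 0, \tag{0.1}$$
so computing $K^*_G(M)$ is a problem about restriction of representations. Carlson [Ca] solved it, following the computation of rational equivariant cohomology in [CGHM]. We reprove his three theorems on the interval case.

Call a compact Lie group $K$ *admissible* if it is connected and its commutator subgroup $K'$ is a direct product of simply connected groups and groups $\mathrm{SO}(2k+1)$. A connected group with free abelian fundamental group is admissible, so the first theorem is slightly more general than its counterpart in [Ca].

**Theorem 0.1.** *Suppose $K^\pm$ are admissible, $H$ is connected, and $K^+/H$ is odd-dimensional. Then $K_G^1(M)=0$. Whenever $K^\pm/H$ is odd-dimensional, there is an identification*
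$$RK^\pm=\begin{cases}RH[t_\pm,t_\pm^{-1}]&\text{if }\dim K^\pm/H=1,\\ RH[\bar\rho_\pm]&\text{if }\dim K^\pm/H\ge3,\end{cases}$$
*under which restriction to $H$ is reduction modulo $x_\pm=t_\pm-1$ or $x_\pm=\bar\rho_\pm$, respectively.*

*(a) If $K^-/H$ is odd-dimensional, then $K^*_G(M)\cong (RK^-\otimes_{RH}RK^+)/(x_-x_+)$. This is $RH$ with two polynomial or Laurent variables adjoined, modulo one relation.*

*(b) If $K^-/H$ is even-dimensional, then $K_G^*(M)$ is isomorphic to the subring $RK^-|_H\oplus x_+RK^+$ of $RK^+$.*

*These are isomorphisms of $RG$-algebras, with $RG$ acting by restriction.*

The proof in [Ca] splits off central tori and computes the restriction map for each homogeneous sphere. We still use the list of transitive actions on odd spheres, but need only one half-sum of weights from each entry.

The central result, and the one with the longest proof in [Ca], is the following.

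**Theorem 0.2.** *Suppose $K^\pm$ are admissible and both $K^\pm/H$ are even-dimensional. Then the restrictions $RK^\pm\to RH$ are injective, and for some $z\in K^1_G(M)$ there is an $RG$-algebra isomorphism*
$$K_G^*(M)\cong\big(RK^-|_H\cap RK^+|_H\big)\otimes\Lambda[z].$$

Carlson's proof, the only earlier one we know, reduces the triple $(K^-,K^+,H)$ to a list of base cases. It uses the classification of homogeneous spheres, lemmas on extensions of root lattices, the basis theorem of Adem and Gómez [AG] with computer checks for $F_4$ and $\mathrm{Sp}(3)$, and the finite subgroups of $\mathrm{GL}(2,\mathbb Z)$. Our proof uses none of these, and it produces $z$ explicitly.

Its closest antecedent is the last base case of [Ca], where $H$ is a two-torus and $K_G^1(M)$ is generated by a least strictly dominant weight, found by inspecting the possible lattices. That argument in turn resembles the classical description of anti-invariants in the group ring of a weight lattice [Bou, VI, §3]; see also [Lo] for invariants of general lattices. The dihedral group appears in [CGHM] as a quotient of a group generated by Weyl groups. What we add is to realize it as a reflection group preserving a Weyl chamber of $H$, and to construct the required weight directly. The argument then applies to all triples at once.

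An action is *K-theoretically equivariantly formal* if the forgetful map $K_G^*(M)\to K^*(M)$ is onto. The following criterion is applied to nonnegatively curved vector bundles in [AGZ].

**Theorem 0.3.** *Suppose $G$ is connected, $\pi_1G$ is torsion-free, and $K^\pm$ are admissible. Then the action on $M$ is K-theoretically equivariantly formal if and only if $\operatorname{rk}G=\max\{\operatorname{rk}K^-,\operatorname{rk}K^+\}$.*

Connectedness of $K^\pm$ is tacit in the statements of the last two theorems in [Ca], and is used in their proofs there. Theorem 0.2 is false without it. In Carlson's example $K^\pm=\mathrm O(3)$, $H=\mathrm O(2)$, restriction is surjective and $K^1_G(M)=0$.

Section 1 extracts the ring structure from (0.1), and Section 2 treats one sphere $K/H$ at a time. Sections 3, 4 and 5 prove Theorems 0.1, 0.2 and 0.3. Theorem 0.2 depends only on Sections 1, 2.1, 2.3 and 4. No result of [Ca] is assumed.

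## 1. Mayer–Vietoris and the ring structure

For a closed subgroup $\Gamma\le G$ one has $K^0_G(G/\Gamma)=R\Gamma$ and $K_G^1(G/\Gamma)=0$ [Se]. Covering $M$ by the preimages of two overlapping subintervals therefore gives (0.1), whose middle map is the difference of the restrictions.

**Lemma 1.1** (cf. [Ca]). *There are isomorphisms*
$$K_G^0(M)\cong RK^-\times_{RH}RK^+,\qquad K^1_G(M)\cong RH/(RK^-|_H+RK^+|_H).$$
*The first is an isomorphism of $RG$-algebras. The second is one of $K_G^0(M)$-modules, where $K^0_G(M)$ acts through its restriction to $RH$. Products of odd classes vanish.*

*Proof.* The additive statements are exactness of (0.1), whose first map is an $RG$-algebra homomorphism. Tensoring with a $G$-vector bundle on $M$ is a natural operation on the K-groups of pairs of $G$-spaces over $M$, and it commutes with suspension. Hence it commutes with $\delta$. A product of odd classes lies in $K_G^0(M)$ and restricts to zero on $G/K^\pm$, so it is zero. ∎

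*Remark 1.2.* For the mapping torus $N$ of right translation by $w\in N_G(H)$ on $G/H$, the same reasoning identifies $K^0_G(N)$ and $K^1_G(N)$ with the invariants and coinvariants of $w$ on $RH$. If $w^\ell\in N_G(H)_0$, then $w^\ell$ acts trivially, so invariants and coinvariants agree after inverting $\ell$. This recovers Carlson's formula $K_G^*(N)[1/\ell]\cong (RH)^{w}[1/\ell]\otimes\Lambda[z]$. We do not revisit his results on other cohomology theories.

## 2. Restriction maps of representation rings

### 2.1. Fundamental weights

Let $K$ be a compact connected Lie group with maximal torus $T$, character lattice $X$ and Weyl group $W_K$. We write $RT=\mathbb Z[X]$ with basis $e^\lambda$, so that $RK=(RT)^{W_K}$. Give $X\otimes\mathbb R$ an invariant inner product.

We use the following standard facts about a finite reflection group and a closed chamber $C$ [Bou, V–VI]. Every orbit meets $C$ exactly once, and interior points have trivial stabilizer. For $\lambda\in C$ and $w$ in the group, $\lambda-w\lambda$ is a nonnegative combination of the inward normals to the walls. Consequently
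$$(w\lambda,\mu)\le(\lambda,\mu)\qquad(\lambda,\mu\in C), \tag{2.1}$$
with strict inequality if $\mu$ is interior and $w\lambda\ne\lambda$.

Let $s$ be an orthogonal reflection preserving $X$, and choose a side of its mirror. There is a unique linear form $a$ that vanishes on the mirror, is positive on that side, and has $a(X)=\mathbb Z$. We call it the *primitive form*. Then
$$s\lambda=\lambda-a(\lambda)\alpha \tag{2.2}$$
for a vector $\alpha$ with $a(\alpha)=2$. The form $(\alpha,-)$ is a positive multiple of $a$. Taking $\lambda\in X$ with $a(\lambda)=1$ shows $\alpha\in X$.

Admissibility is used mainly through the next lemma, which is well known (cf. [St]).

**Lemma 2.1.** *Let $K$ be admissible, and let $a_1,\dots,a_r$ be the primitive forms of the walls of a Weyl chamber. There are $\omega_1,\dots,\omega_r\in X$ with $a_j(\omega_i)=\delta_{ij}$. For any such choice,*
$$RK=\mathbb Z[L][\chi_1,\dots,\chi_r]$$
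*is a polynomial ring over $\mathbb Z[L]$, where $L=X^{W_K}$ is the character group of $K$ and $\chi_i$ is the irreducible character of highest weight $\omega_i$.*

*Proof.* The $a_j$ factor through the surjection from $X$ to the character lattice of $T\cap K'$. So it suffices to find the $\omega_i$ for each simple factor of $K'$. For a simply connected factor, take the fundamental weights. For $\mathrm{SO}(2k+1)$ the lattice is $\mathbb Z^k$, and the forms $\lambda_1-\lambda_2,\dots,\lambda_{k-1}-\lambda_k,\lambda_k$ are a basis of its dual.

Each dominant weight is now uniquely of the form $\ell+\sum k_i\omega_i$ with $\ell\in L$ and $k_i\ge0$. This is the highest weight, with multiplicity one, of the monomial $e^\ell\prod\chi_i^{k_i}$. By induction on the dominance order, these monomials form a basis of $RK$. ∎

### 2.2. Odd spheres

We quote two classical theorems.

**Transitive actions** [MS, Bo, Po; Be, 7.13]. A transitive action of a compact connected Lie group $K$ on $S^{2n-1}$ is equivalent to the action on the unit sphere of a representation $K\to\mathrm{SO}(V)$, with $\dim V=2n$. For $n\geq2$, the image of $K'$ is one of the groups in the table below, in its standard or spin representation.

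**Thom isomorphism** [At, Kar]. Suppose $K\to\mathrm{SO}(V)$ lifts to $\mathrm{Spin}^c(2n)$. Then $K_K^*(DV,SV)$ is a free $RK$-module on one class of degree zero. That class restricts at the origin to the Euler class $\Delta^+-\Delta^-$, the difference of the half-spin representations.

The idea of using the Euler class as a generator comes from the cohomological argument of [CGHM], where the grading makes it work. Here a leading weight takes the place of the grading.

**Proposition 2.2.** *Let $K$ be admissible and $K/H\approx S^{2n-1}$. Then $RK\to RH$ is surjective, with kernel generated by one nonzero element $x$. If $H$ is connected, there is a subring $B\le RK$ mapping isomorphically to $RH$ such that:*

- *for $n=1$, $RK$ is a Laurent polynomial ring $B[t,t^{-1}]$ and $x=t-1$;*
- *for $n\ge2$, $RK$ is a polynomial ring $B[x]$.*

*Proof.* Write $K/H=SV$. Once $V$ has a $\mathrm{Spin}^c$ structure, the exact sequence of the pair $(DV,SV)$ becomes
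$$RK\xrightarrow{\ \cdot x\ }RK\longrightarrow RH\longrightarrow 0,$$
where $x$ is the Euler class, which we may multiply by a unit.

If $n=1$, then $V$ is a nontrivial complex character $t$, with $H=\ker t$, and we may take $x=t-1$. If $H$ is connected, $t$ is not a proper power in $L$. Thus $L=L_0\oplus\mathbb Zt$ for some $L_0$, and $B=\mathbb Z[L_0][\chi_1,\dots,\chi_r]$ is as required.

Now let $n\ge2$. The table lists the weights of $V\otimes\mathbb C$ in the usual coordinates, a dominant vector $\xi$ on which none of them vanishes, and half the sum of those positive on $\xi$.

| image of $K'$ | weights | $\xi$ | half-sum |
|---|---|---|---|
| $\mathrm{SO}(2n)$ | $\pm\varepsilon_i$ | $(1,\dots,1)$ | $\frac12\sum\varepsilon_i$ |
| $\mathrm{SU}(n)$ | $\pm\varepsilon_i$, with $\sum\varepsilon_i=0$ | $(n-1,-1,\dots,-1)$ | $\varepsilon_1$ |
| $\mathrm{Sp}(m)$, $n=2m$ | $\pm\varepsilon_i$, each twice | $(1,\dots,1)$ | $\sum\varepsilon_i$ |
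| $\mathrm{Sp}(m)\mathrm{Sp}(1)$, $n=2m$ | $\pm\varepsilon_i\pm\eta$ | $(1,\dots,1;0)$ | $\sum\varepsilon_i$ |
| $\mathrm{Spin}(7)$, $n=4$ | $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)$ | $(1,0,0)$ | $\varepsilon_1$ |
| $\mathrm{Spin}(9)$, $n=8$ | $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_4)$ | $(1,1,1,0)$ | $\varepsilon_1+\varepsilon_2+\varepsilon_3$ |

In every row the half-sum is a fundamental weight.

Each simple factor of these groups has nontrivial center, so the $\mathrm{SO}(2k+1)$ factors of $K'$ act trivially on $V$. Hence $\pi_1K\to\pi_1\mathrm{SO}(2n)=\mathbb Z/2$ factors through the free abelian group $\pi_1(K/K')$. It is therefore the mod 2 reduction of the map induced by a character of $K$, which gives the lift to $\mathrm{Spin}^c(2n)$.

Lift $\xi$ to the Lie algebra of $T\cap K'$ and perturb it to be strictly dominant. Let $\mu_1,\dots,\mu_n$ be the weights of $V\otimes\mathbb C$ positive on $\xi$. Up to a sign, which we absorb,
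$$x=e^{\kappa}\prod_{j}\big(e^{\mu_j/2}-e^{-\mu_j/2}\big),\qquad 2\kappa\in L .$$
So $\xi$ is maximized on the weights of $x$ only at $\kappa+\frac12\sum\mu_j$, which has coefficient $1$. By the table, after renumbering we may take this weight to be $\omega_1$ in Lemma 2.1.

Expand $x$ in the monomials $e^\ell\prod\chi_i^{k_i}$, and give each the *degree* $\sum k_i\omega_i(\xi)$. On the weights of a monomial, $\xi$ attains this value at the highest weight and is smaller elsewhere. Distinct monomials have distinct highest weights, so those of greatest degree in $x$ cannot cancel. Therefore $x$ is $\chi_1$ plus monomials of degree less than $\omega_1(\xi)$. Since every $\omega_i(\xi)$ is positive, none of these involves $\chi_1$. Thus
$$x-\chi_1\in B:=\mathbb Z[L][\chi_2,\dots,\chi_r].$$
It follows that $RK=B[x]$ and $B\cong RK/(x)=RH$. ∎

### 2.3. Even spheres

Let $K$ be connected and $K/H$ an even-dimensional sphere. The sphere is connected, hence simply connected, so $H$ is connected. Its Euler characteristic is $2$. By the Hopf–Samelson theorem, $H$ contains a maximal torus $T$ of $K$ and $|W_K:W_H|=2$. In particular $RK\to RH$ is injective.

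Fix a closed Weyl chamber $C$ of $H$, with set of simple roots $\Pi$.

**Lemma 2.3.** *There is a reflection $s\in W_K\smallsetminus W_H$ preserving $C$. It permutes $\Pi$, and $RK=(RH)^s$. Choose either side of its mirror, with $a$ and $\alpha$ as in (2.2). If $K$ is admissible, there is $\omega\in X$ such that*
$$a(\omega)=1,\qquad (\omega,\beta)=0\ \text{ for all }\beta\in\Pi\text{ with }(\alpha,\beta)\le0 .$$

*Proof.* The chambers of $K$ subdivide those of $H$. Since the index is two, $C$ is the union of exactly two of them. The reflection $s$ in their common wall exchanges them, so it preserves $C$ and is not in $W_H$. It normalizes the index-two subgroup $W_H$, so it permutes the roots of $H$, and hence permutes $\Pi$. As $W_K$ is generated by $W_H$ and $s$, we have $RK=(RH)^s$.

Consider the simple roots of $K$ for the chamber $C\cap\{a\ge0\}$. One of them is a positive multiple of $\alpha$. Let $\beta\in\Pi$ satisfy $(\alpha,\beta)\le0$. The wall $\beta^\perp$ of $C$ is a wall of at least one half of $C$, so $\beta$ or $s\beta$ is simple for $K$. If $(\alpha,\beta)=0$, then $s\beta=\beta$. If $(\alpha,\beta)<0$, then $(\alpha,s\beta)>0$, so $s\beta$ is not simple, because distinct simple roots have nonpositive inner product. In both cases $\beta$ is simple for $K$. Take for $\omega$ the weight dual to $a$ in Lemma 2.1. ∎

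## 3. The case of an odd-dimensional sphere

*Proof of Theorem 0.1.* Proposition 2.2 gives the identifications of $RK^\pm$. It also shows that $RK^+\to RH$ is onto. By Lemma 1.1, $K^1_G(M)=0$ and $K^*_G(M)=RK^-\times_{RH}RK^+$.

(a) Since $RK^\pm=RH\oplus x_\pm RK^\pm$, the ring $R=RK^-\otimes_{RH}RK^+$ decomposes as
$$R=RH\oplus x_-RK^-\oplus x_+RK^+\oplus x_-x_+R .$$
Reduction modulo $x_+$ and modulo $x_-$ defines a ring map $R\to RK^-\times RK^+$. It kills the last summand and takes the sum of the others bijectively onto the fiber product. A class $\rho\in RG$ corresponds to $\rho|_{K^-}+\rho|_{K^+}-\rho|_H$.

(b) Since $RK^-\to RH$ is injective, the fiber product is the preimage of $RK^-|_H$ in $RK^+$. This is $RK^-|_H\oplus x_+RK^+$. ∎

## 4. The case of two even-dimensional spheres

Assume the hypotheses of Theorem 0.2. Fix a maximal torus $T$ of $H$, and take the inner product on $X\otimes\mathbb R$ from an $\mathrm{Ad}$-invariant one on $\mathfrak g$. Let $C$ and $\Pi$ be as in §2.3.

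Lemma 2.3 supplies reflections $s_\pm$. The group $D=\langle s_-,s_+\rangle$ preserves $C$ and $\Pi$ and normalizes $W_H$. It is finite, since it acts on $X$ by isometries.

If $s_-=s_+$, choose the same side of the mirror for both signs. Otherwise choose sides so that $(\alpha_-,\alpha_+)\le0$. In that case
$$p=-a_+(\alpha_-),\qquad q=-a_-(\alpha_+)$$
are integers, both zero or both positive. Their product is $4\cos^2\theta\le3$, where $\theta$ is the angle of the sector $\{a_-\ge0,\ a_+\ge0\}$. So $\theta$ is $\pi/2$, $\pi/3$, $\pi/4$ or $\pi/6$. Thus, whether or not $s_-=s_+$, the set $\{a_-\ge0,\ a_+\ge0\}$ is a chamber of $D$. Put
$$F=C\cap\{a_-\ge0,\ a_+\ge0\},\qquad P=X\cap F,\qquad P^\circ=\{\lambda\in P: a_-(\lambda)>0,\ a_+(\lambda)>0\}.$$

**Lemma 4.1.** *There is $\nu\in P^\circ$ with $P^\circ=\nu+P$.*

*Proof.* Let $\Sigma$ be the set of $\beta\in\Pi$ with $(\alpha_-,\beta)\le0$ and $(\alpha_+,\beta)\le0$. Every element of $\Pi$ has the form $d\beta$ with $d\in D$ and $\beta\in\Sigma$. Since $-\beta$ lies in the chamber of $D$, the difference $d\beta-\beta$ is a nonnegative combination of $\alpha_-$ and $\alpha_+$. Hence
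$$F=\{\lambda: a_-(\lambda)\ge0,\ a_+(\lambda)\ge0,\ (\lambda,\beta)\ge0\text{ for all }\beta\in\Sigma\}.$$
It therefore suffices to find $\nu\in X\cap\Sigma^\perp$ with $a_-(\nu)=a_+(\nu)=1$.

The weights $\omega_\pm$ of Lemma 2.3 lie in $X\cap\Sigma^\perp$. If $s_-=s_+$, take $\nu=\omega_-$. Otherwise let $Y\le\mathbb Z^2$ be the image of $X\cap\Sigma^\perp$ under $(a_-,a_+)$. It contains the images $(1,b)$ of $\omega_-$ and $(c,1)$ of $\omega_+$. We must show that $(1,1)\in Y$.

*Suppose some $\beta\in\Sigma$ is not orthogonal to both $\alpha_\pm$.* By symmetry, say $(\alpha_+,\beta)<0$. Then $s_+\beta\in\Pi$ is $\beta$ plus a positive multiple of $\alpha_+$, so $(\alpha_-,s_+\beta)\le0$. By Lemma 2.3, $\omega_-$ is orthogonal to both $\beta$ and $s_+\beta$, and hence to $\alpha_+$. Thus $b=0$ and $Y=\mathbb Z^2$.

*Suppose instead that both $\alpha_\pm$ lie in $\Sigma^\perp$.* Then $Y$ contains their images $(2,-p)$ and $(-q,2)$.

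- If $p=q=0$, then $Y\supseteq2\mathbb Z^2$, and one of $(1,b)$, $(c,1)$ and their sum has both entries odd.
- Otherwise we may assume $p=1$ by symmetry, and $Y$ contains the sum $(2-q,1)$. For $q=1$ this is $(1,1)$. For $q=2$ it generates $\mathbb Z^2$ together with $(1,b)$, and for $q=3$ together with $(2,-1)$. ∎

*Proof of Theorem 0.2.* Regard $RK^\pm$ as subrings of $RH$. By Lemma 1.1,
$$K^0_G(M)=A:=RK^-\cap RK^+,\qquad K_G^1(M)=Q:=RH/(RK^-+RK^+),$$
and it remains to show that $Q$ is a free $A$-module of rank one.

**Bases.** The ring $RH$ has a $\mathbb Z$-basis of orbit sums
$$m_\lambda=\sum_{\mu\in W_H\lambda}e^\mu\qquad(\lambda\in X\cap C),$$
and $D$ permutes this basis by $d\,m_\lambda=m_{d\lambda}$. Let $W=W_HD$. By Lemma 2.3, $A=(RH)^D=(RT)^W$.

Every $W$-orbit meets $F$, and $F$ has nonempty interior because its $D$-translates cover $C$. For $\lambda,\mu\in F$, $u\in W_H$ and $d\in D$, applying (2.1) to $W_H$ and then to $D$ gives
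$$(ud\lambda,\mu)\le(d\lambda,\mu)\le(\lambda,\mu). \tag{4.1}$$
If $\mu$ is interior to $F$, equality throughout forces $ud\lambda=\lambda$. So each $W$-orbit meets $F$ exactly once, and $A$ has the $\mathbb Z$-basis
$$f_\lambda=\sum_{\mu\in W\lambda}e^\mu\qquad(\lambda\in P).$$

**The additive structure of $Q$.** We have $m_\lambda+m_{s_\pm\lambda}\in RK^\pm$, and $m_\lambda\in RK^\pm$ when $a_\pm(\lambda)=0$. Hence $Q$ is spanned by the classes of the $m_\mu$ with $\mu\in P^\circ$.

The operator
$$J=\sum_{d\in D}\det(d)\,d\colon RH\longrightarrow RH$$
is $A$-linear. It annihilates $RK^\pm$, since $Js_\pm=-J$. For $\mu\in P^\circ$, the element $Jm_\mu$ is supported on $W\mu$. Its coefficient of $e^\mu$ is $1$, because $\mu$ has trivial stabilizer in $D$. These elements are therefore linearly independent.

It follows that $J$ induces an $A$-module isomorphism $Q\cong J(RH)$, and that the $Jm_\mu$, $\mu\in P^\circ$, form a $\mathbb Z$-basis of $J(RH)$. The coefficient of $Jm_\mu$ in an element of $J(RH)$ is its coefficient of $e^\mu$.

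**The module structure.** Take $\nu$ from Lemma 4.1, let $\lambda\in P$, and consider $f_\lambda\cdot Jm_\nu\in J(RH)$. Each weight $\mu$ of this product is a sum $\lambda'+\nu'$ with $\lambda'\in W\lambda$ and $\nu'\in W\nu$. If $\mu\in F$, then (4.1) gives $(\mu,\mu)\le(\lambda+\nu,\mu)$, and so
$$|\lambda+\nu|^2-|\mu|^2\ \ge\ |\lambda+\nu-\mu|^2 .$$
Thus $|\mu|<|\lambda+\nu|$ unless $\mu=\lambda+\nu$. Pairing with an interior point of $F$ shows that $\lambda'+\nu'=\lambda+\nu$ only when $\lambda'=\lambda$ and $\nu'=\nu$. Therefore
$$f_\lambda\cdot Jm_\nu=Jm_{\lambda+\nu}+\sum_{\substack{\mu\in P^\circ\\ |\mu|<|\lambda+\nu|}}c_\mu\,Jm_\mu,\qquad c_\mu\in\mathbb Z .$$

By Lemma 4.1, $\lambda\mapsto\lambda+\nu$ is a bijection $P\to P^\circ$. Each ball contains only finitely many weights, so by unitriangularity the elements $f_\lambda\cdot Jm_\nu$ form a $\mathbb Z$-basis of $J(RH)$. Hence $Q$ is free over $A$ on $z=\delta(m_\nu)$. Finally, $z^2=0$ by Lemma 1.1. ∎

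Taking $K^-=K^+$ gives the following special case of Steinberg's freeness theorem [St].

**Corollary 4.2.** *If $K$ is admissible and $K/H$ is an even-dimensional sphere, then $RH$ is a free $RK$-module on $1$ and $m_\nu$.*

*Example 4.3.* Let $K^-=\mathrm{Sp}(2)\times\mathrm{Sp}(1)$ and $K^+=\mathrm{Sp}(1)\times\mathrm{Sp}(2)$, with $H=\mathrm{Sp}(1)^3$. This is one of the exceptional cases of [Ca]. Here $D$ is the symmetric group permuting the three coordinates, $F=\{\lambda_1\ge\lambda_2\ge\lambda_3\ge0\}$, and $\nu=(2,1,0)$. The element $Jm_\nu$ is the Vandermonde determinant of the three defining characters of $H$. The theorem then reduces to the fact that alternating polynomials are symmetric multiples of that determinant.

## 5. Equivariant formality

Let $G$ be connected with $\pi_1G$ torsion-free. We use two further theorems.

**Pittie–Steinberg** [St]. If $\Gamma\le G$ is closed, connected and of maximal rank, then $R\Gamma$ is a free $RG$-module.

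**Hodgkin** [Ho, Mc]. There is a convergent spectral sequence $\operatorname{Tor}^{RG}_*(\mathbb Z,K_G^*(M))\Rightarrow K^*(M)$ whose edge map is induced by the forgetful map.

In particular, the forgetful map is onto whenever $K_G^*(M)$ is projective over $RG$. Recall also that for a sphere $K/H$ of positive dimension, $\operatorname{rk}K-\operatorname{rk}H$ is $0$ or $1$ according as the dimension is even or odd.

*Proof of Theorem 0.3.* For necessity we argue as in [Fok] and [GM]. Suppose the forgetful map is onto, and let $T_G$ be a maximal torus of $G$. The Chern character shows that every class in $H^*(M;\mathbb Q)$ extends to the Borel construction. By Leray–Hirsch, $H^*_{T_G}(M;\mathbb Q)$ is then a nonzero free $H^*(BT_G;\mathbb Q)$-module. By Borel's localization theorem, $T_G$ has a fixed point. So $K^-$ or $K^+$ has maximal rank.

Conversely, suppose $K^+$ has maximal rank, so that $RK^+$ is free over $RG$. We show that $K_G^*(M)$ is projective.

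*Suppose $K^+/H$ is odd-dimensional.* Proposition 2.2 gives a free resolution
$$0\to RK^+\xrightarrow{\ \cdot x\ }RK^+\to RH\to0, \tag{5.1}$$
and $K_G^1(M)=0$. If $K^-/H$ is also odd-dimensional, then $K^-$ has maximal rank. Projection from the fiber product gives an exact sequence
$$0\to RK^+\to K^0_G(M)\to RK^-\to0,$$
so $K_G^0(M)$ is free. If $K^-/H$ is even-dimensional, we have instead
$$0\to K_G^0(M)\to RK^+\to RH/RK^-\to0 .$$
By Corollary 4.2, $RH/RK^-$ is a direct summand of $RH$. By (5.1) it has projective dimension at most one, so $K^0_G(M)$ is projective.

*Suppose $K^+/H$ is even-dimensional.* Then $H$ and $K^-$ have maximal rank, and $K^-/H$ is even-dimensional. We finish with a periodicity argument that [Ca] credits to Zibrowius. The middle terms of (0.1) are free over $RG$, and by Theorem 0.2 both ends are isomorphic to $A$. So
$$\operatorname{Ext}^i_{RG}(A,-)\cong\operatorname{Ext}^{i+2}_{RG}(A,-)\qquad(i\ge1).$$
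By Lemma 2.1, $RG$ is a ring of polynomials and Laurent polynomials over $\mathbb Z$, so it has finite global dimension. These Ext groups therefore vanish, and $K_G^*(M)\cong A\oplus A$ is projective. ∎

## References

[AG] A. Adem and J. M. Gómez, *Equivariant K-theory of compact Lie group actions with maximal rank isotropy*, arXiv:1203.4748.

[AGZ] M. Amann, D. González-Álvaro and M. Zibrowius, *Vector bundles of non-negative curvature over cohomogeneity one manifolds*, arXiv:1910.05248.

[At] M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. Oxford 19 (1968), 113–140.

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[Bo] A. Borel, *Le plan projectif des octaves et les sphères comme espaces homogènes*, C. R. Acad. Sci. Paris 230 (1950), 1378–1380.

[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Ch. IV–VI, Hermann, 1968.

[Ca] J. D. Carlson, *The equivariant K-theory of a cohomogeneity-one action* (also titled *The K-theory of cohomogeneity-one actions*), arXiv:1805.00502.

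[CGHM] J. D. Carlson, O. Goertsches, C. He and A.-L. Mare, *The equivariant cohomology ring of a cohomogeneity-one action*, arXiv:1802.02304.

[Fok] C.-K. Fok, *Equivariant formality in K-theory*, New York J. Math. 25 (2019), 315–327.

[GM] O. Goertsches and A.-L. Mare, *Equivariant cohomology of cohomogeneity one actions*, arXiv:1110.6318.

[Ho] L. Hodgkin, *The equivariant Künneth theorem in K-theory*, in Lecture Notes in Math. 496, Springer, 1975.

[Kar] M. Karoubi, *Equivariant K-theory of real vector spaces and real projective spaces*, Topology Appl. 122 (2002), 531–546.

[Lo] M. Lorenz, *Multiplicative invariants and semigroup algebras*, arXiv:math/9901119.

[Mc] J. McLeod, *The Künneth formula in equivariant K-theory*, in Lecture Notes in Math. 741, Springer, 1979.

[Mo] P. S. Mostert, *On a compact Lie group acting on a manifold*, Ann. of Math. 65 (1957), 447–455; errata, 66 (1957), 589.

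[MS] D. Montgomery and H. Samelson, *Transformation groups of spheres*, Ann. of Math. 44 (1943), 454–470.

[Po] J. Poncet, *Groupes de Lie compacts de transformations de l'espace euclidien et les sphères comme espaces homogènes*, Comment. Math. Helv. 33 (1959), 109–120.

[Se] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.

[St] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975), 173–177.
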